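\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\CC}{\mathbb C}

\title{\bf Tur\'an numbers of linear cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi and Jiang determined, for all $k\ge5$, $\ell\ge3$ and large $n$, the largest
$k$-uniform families on $n$ points with no linear cycle of length $\ell$. We give a short,
self-contained proof of their theorem, including the uniqueness of the extremal families.
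In place of the delta-system method we use one greedy deletion procedure, applied first to
the family and then to links of its vertices. An average over triples then finds the
vertices on which the extremal family is built.
\end{abstract}

\section{Introduction}

Deleting the edges through sets of small degree, until no such set is left, is one of the
simplest tools of extremal set theory. We call it \emph{peeling}. In this paper we show that
peeling and double counting suffice to prove the theorem of F\"uredi and Jiang~\cite{FJ} on
the Tur\'an numbers of linear cycles. The main observation is that two successive peelings
give the structure that was obtained in~\cite{FJ} from the intersection semilattice lemma.
No outside theorem is needed.

Sections~\ref{s:def} and~\ref{s:full} set up the notation and prove a rough bound.
Section~\ref{s:earlier} describes the earlier proofs and what we take from them, and
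Section~\ref{s:main} states the theorem. Its proof occupies
Sections~\ref{s:split}--\ref{s:proof}. For even cycles we use, as \cite{FJ} does, Frankl's
theorem on singleton intersections; a short proof of that theorem is supplied in
Section~\ref{s:frankl}.

\section{Definitions: degrees, cycles, extendable sets}\label{s:def}

Throughout, $k\ge5$ and $\ell\ge3$ are fixed, $n$ is sufficiently large, and
\[
t=\lfloor(\ell-1)/2\rfloor,\qquad s=k\ell .
\]
Constants in $O(\cdot)$ depend only on $k$ and $\ell$. An \emph{$r$-graph} is a family
$\cH$ of $r$-subsets of $[n]$, called \emph{edges}; we always have $r\le k$. The
\emph{degree} $\deg_\cH(D)$ is the number of edges containing $D$. We abbreviate
$D\cup\{x\}$, $D\setminus\{x\}$ and $\{x,y\}$ to $D+x$, $D-x$ and $xy$.

A cyclic sequence of $m\ge3$ sets, possibly of different sizes, is a \emph{linear
$m$-cycle} if neighboring sets share exactly one vertex, these $m$ vertices are distinct,
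and all other pairs of sets are disjoint. The $r$-uniform one is denoted by $\CC^{(r)}_m$,
and $\ex_r(n,\CC^{(r)}_m)$ is the largest size of an $r$-graph not containing it.

A set $D$ is \emph{extendable} in $\cH$ if for every set $Y$ of at most $s$ vertices there
is an edge $F\supseteq D$ with $(F\setminus D)\cap Y=\emptyset$. In particular, edges are
extendable. Negating the definition gives
\begin{equation}\label{e:cover}
\begin{gathered}
\text{if $D$ is not extendable, then some set of at most $s$ vertices}\\
\text{outside $D$ meets every edge containing $D$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{p:expand}
If $D_1,\dots,D_m$ are extendable in $\cH$ and $m\le\ell$, then there are edges
$F_i\supseteq D_i$ with $F_i\cap F_j=D_i\cap D_j$ for all $i\ne j$. In particular, a linear
$m$-cycle of extendable sets yields a linear $m$-cycle of edges.
\end{proposition}

\begin{proof}
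Replace the sets by edges one at a time, each time taking for $Y$ the union of the current
$m$ sets. Then $|Y|\le km\le s$, and no pairwise intersection changes.
\end{proof}

\section{Full hypergraphs and a rough bound}\label{s:full}

An $r$-graph is \emph{full} if every $(r-1)$-set has degree $0$ or greater than $s$. To
\emph{peel} an $r$-graph, repeat the following step as long as possible: choose an
$(r-1)$-set whose current degree is between $1$ and $s$, delete the edges containing it,
and \emph{charge} them to it. At most $s$ edges are charged to any one set, and what remains
is full (possibly empty).

\begin{lemma}\label{l:full}
In a full $r$-graph every subset of an edge is extendable.
\end{lemma}

\begin{proof}
Let $D$ lie in an edge $F$, and let $|Y|\le s$. If $v\in(F\setminus D)\cap Y$, then $F-v$
has degree greater than $s$, so $F-v+w$ is an edge for some $w\notin Y$. Repeating this
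exchange removes all of $(F\setminus D)\cap Y$.
\end{proof}

\begin{corollary}\label{c:rough}
Let $3\le r\le k$ and $3\le m\le\ell$. If an $r$-graph $\cH$ contains no $\CC^{(r)}_m$, then
peeling deletes all its edges. In particular, $|\cH|\le s\binom n{r-1}$.
\end{corollary}

\begin{proof}
Suppose a nonempty full $r$-graph remains, and let $G$ be the graph of pairs covered by its
edges. Then $G$ contains a triangle. If $xy$ is a pair on a cycle of $G$ of length less than
$m$, then by Lemma~\ref{l:full} some remaining edge contains $x$, $y$ and a vertex $z$ off
the cycle. Inserting $z$ between $x$ and $y$ lengthens the cycle by one. So $G$ has an
$m$-cycle. Its pairs are extendable, and Proposition~\ref{p:expand} gives a $\CC^{(r)}_m$.
\end{proof}

\section{Earlier results and their proofs}\label{s:earlier}

The lower order term for even cycles comes from the following theorem, which Frankl proved
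for all $k\ge4$.

\begin{theorem}[Frankl~\cite{Frankl}]\label{t:frankl}
Let $n$ be sufficiently large. If no two edges of a $k$-graph $\cG$ on $[n]$ share exactly
one vertex, then $|\cG|\le\binom{n-2}{k-2}$. Equality holds only if $\cG$ consists of all
$k$-sets containing a fixed pair.
\end{theorem}

Frankl and F\"uredi~\cite{FF} found the Tur\'an number of the linear triangle, and F\"uredi
and Jiang~\cite{FJ} settled all lengths for $k\ge5$. The proof in~\cite{FJ} applies
F\"uredi's intersection semilattice lemma~\cite{Furedi} and classifies the intersection
patterns of rank at least $k-1$. It then finds $t$ special vertices through a series of
reductions based on the Kruskal--Katona theorem.

Kostochka, Mubayi and Verstra\"ete~\cite{KMV} gave a second proof for $\ell\ge4$, which also
covers $k=3,4$. It uses full and superfull subgraphs, random sampling, Erd\H os's theorem on
complete partite hypergraphs, and Hall-type lemmas for lists on the shadow. It passes through
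an asymptotic theorem and a stability theorem. The junta method of Keller and
Lifshitz~\cite{KL} treats odd cycles in the range $C<k<n/C$, where $C=C(\ell)$. See
\cite{Kupavskii,MV} for surveys.

We borrow from both \cite{FJ} and \cite{KMV}. From~\cite{FJ} come the three-step plan,
Proposition~\ref{p:expand}, the application of the rough bound to a family of kernels, the
use of a triple to change the parity of a cycle, and the final comparison in
Section~\ref{s:proof}. Extendable sets play the role of their kernels; the covering
definition is that of the cores of flowers in~\cite{HJP}. Section~\ref{s:full} is essentially
\cite[Lemmas~3.1 and~3.2]{KMV}; see also \cite[Proposition~4.2]{FJ}. The random separation
of sets from their colors in Section~\ref{s:pairs} follows \cite[Lemma~5.1]{KMV}.

The new steps are the double peeling of Section~\ref{s:split}, which replaces Sections~7
and~8 of~\cite{FJ}, and the average over triples of Section~\ref{s:pairs}, which replaces
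their Section~9. The latter leaves $O(1)$ exceptional vertices rather than $o(n)$, and this
also shortens the final comparison.

\section{Main result: the Tur\'an number of a linear cycle}\label{s:main}

For $S\subseteq[n]$, let $\cF_S$ be the family of all $k$-subsets of $[n]$ that meet $S$.

\begin{theorem}[F\"uredi and Jiang~\cite{FJ}]\label{t:main}
Let $k\ge5$ and $t\ge1$. For all sufficiently large $n$,
\[
\ex_k(n,\CC^{(k)}_{2t+1})=\binom nk-\binom{n-t}k,\qquad
\ex_k(n,\CC^{(k)}_{2t+2})=\binom nk-\binom{n-t}k+\binom{n-t-2}{k-2}.
\]
In the odd case the extremal families are exactly the families $\cF_S$ with $|S|=t$. In the
even case they are exactly those obtained from such an $\cF_S$ by adding all $k$-subsets of
$[n]\setminus S$ that contain a fixed pair of vertices of $[n]\setminus S$.
\end{theorem}

These families have the stated sizes and avoid the cycles. Indeed, a vertex lies in at most
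two edges of a linear cycle, so at most $2t$ edges of the cycle meet $S$. A $(2t+1)$-cycle
would need an edge disjoint from $S$. A $(2t+2)$-cycle would need two such edges sharing at
most one vertex.

\section{Families without cycles split into full links}\label{s:split}

\begin{theorem}\label{t:split}
Let $\cF$ be a $k$-graph with no $\CC^{(k)}_\ell$. There are full $(k-1)$-graphs $\cL_c$,
$c\in[n]$, such that
\begin{enumerate}
\item[\rm(a)] if $D\subseteq B\in\cL_c$, then $D+c$ is extendable in $\cF$;
\item[\rm(b)] every $(k-1)$-set belongs to $\cL_c$ for at most $s$ vertices $c$;
\item[\rm(c)] $\sum_c|\cL_c|\ge|\cF|-O(n^{k-2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Peel $\cF$. By Corollary~\ref{c:rough}, every edge is charged to one of its $(k-1)$-subsets.
For $c\in[n]$ put
\[
\cK_c=\{B:\ B+c\text{ is an edge of $\cF$ charged to }B\}.
\]
Then $\sum_c|\cK_c|=|\cF|$, and every $(k-1)$-set lies in at most $s$ of the $\cK_c$. Now
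peel each $\cK_c$, and let $\cL_c$ be what remains. Then (b) holds. In (a), $D$ is extendable
in $\cL_c$ by Lemma~\ref{l:full}, so $D+c$ is extendable in $\cF$.

For (c) we count the deletions in the second round. For each $(k-2)$-set $D$ define a
digraph $G_D$, with an arc $c\to x$ whenever $D+x$ was deleted from $\cK_c$ and charged to
$D$. The number of deletions is the total number of arcs in these digraphs. Every out-degree
is at most $s$, by the rule for peeling $\cK_c$. Every in-degree is at most $s$, since $D+x$
lies in at most $s$ of the $\cK_c$. Each arc $c\to x$ gives an edge $D+c+x$ of $\cF$.

If $D$ is not extendable in $\cF$, then by \eqref{e:cover} at most $s$ vertices cover all
arcs of $G_D$, so there are at most $2s^2$ arcs. If $D$ is extendable, there are still at
most $sn$ arcs. By Proposition~\ref{p:expand}, the extendable $(k-2)$-sets contain no
$\CC^{(k-2)}_\ell$. As $k-2\ge3$, Corollary~\ref{c:rough} shows that there are at most
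$s\binom n{k-3}$ of them. Hence the number of deletions is at most
\[
2s^2\binom n{k-2}+sn\cdot s\binom n{k-3}=O(n^{k-2}).\qedhere
\]
\end{proof}

\section{The extendable pairs of a large family}\label{s:pairs}

\begin{theorem}\label{t:pairs}
Let $\cF$ be a $k$-graph with no $\CC^{(k)}_\ell$ and with
$|\cF|\ge\binom nk-\binom{n-t}k$. There is a $t$-set $S$ such that, for all but $O(1)$
vertices $w$, all the pairs $cw$ with $c\in S$ are extendable in $\cF$.
\end{theorem}

\begin{proof}
Take the families $\cL_c$ of Theorem~\ref{t:split}. Call $c$ a \emph{color} of a triple $T$
if $T$ lies in an edge of $\cL_c$. Call $T$ \emph{heavy} if it has more than $t$ colors.

\medskip\noindent{\bf Claim.} There are $O(n^2)$ heavy triples.

\medskip\noindent\emph{Proof of Claim.}
Select $t+1$ colors of each heavy triple. For $R\subseteq[n]$, let $\cT$ consist of the heavy
triples that lie inside $R$ and whose selected colors lie outside $R$. A triple contains none
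of its colors, so for a uniformly random $R$ each heavy triple belongs to $\cT$ with
probability $2^{-t-4}$. It therefore suffices to show that $|\cT|\le s\binom n2$ for every $R$.

Suppose not. Then there are distinct $v_0,\dots,v_t\in R$ and triples $T_0,\dots,T_t\in\cT$
with $v_i,v_{i+1}\in T_i$, where $v_{t+1}=v_0$. For $t\ge2$ this follows from
Corollary~\ref{c:rough} with $r=3$ and $m=t+1$; for $t=1$ take any $T_0=T_1\in\cT$. Greedily
choose distinct $c_0,\dots,c_t$ with $c_i$ a selected color of $T_i$. They lie outside $R$,
so by Theorem~\ref{t:split}(a)
\[
v_0\,c_0\,v_1\,c_1\cdots v_t\,c_t\,v_0
\]
is a cycle of $2t+2$ pairs extendable in $\cF$. The triple $\{v_0,c_0,v_1\}$ is also
extendable, and putting it in place of the first two pairs gives a linear $(2t+1)$-cycle.
One of the two lengths is $\ell$, so Proposition~\ref{p:expand} gives a $\CC^{(k)}_\ell$ in
$\cF$. This contradiction proves the Claim.

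\medskip
Put $d(T)=\sum_c\deg_{\cL_c}(T)$, and let $N=\binom{n-3}{k-4}$ be the number of $(k-1)$-sets
containing a given triple. Since $|\cF|\ge t\binom n{k-1}-O(n^{k-2})$,
Theorem~\ref{t:split}(c) gives
\[
\sum_T d(T)=\binom{k-1}3\sum_c|\cL_c|\ \ge\ tN\binom n3-O(n^{k-2}).
\]
By Theorem~\ref{t:split}(b) we have $d(T)\le sN$, so the heavy triples contribute only
$O(n^{k-2})$ to this sum. Hence some triple $T$ with at most $t$ colors has
\[
d(T)\ge tN-O(n^{k-5}).
\]
Let $S$ be its set of colors. Each color contributes at most $N$ to $d(T)$. Therefore
$|S|=t$, and for each $c\in S$ only $O(n^{k-5})$ of the $(k-1)$-sets containing $T$ are
missing from $\cL_c$.

Fix $c\in S$. A vertex in no edge of $\cL_c$ lies in $\binom{n-4}{k-5}$ of these missing
sets, and a missing set contains at most $k-4$ such vertices. So all but $O(1)$ vertices $w$
lie in an edge of $\cL_c$, and for these $cw$ is extendable by Theorem~\ref{t:split}(a).
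\end{proof}

\section{Proof of the main result}\label{s:proof}

Put $g=0$ if $\ell=2t+1$ and $g=\binom{n-t-2}{k-2}$ if $\ell=2t+2$. Let $\cF$ be a $k$-graph
with no $\CC^{(k)}_\ell$ and
\begin{equation}\label{e:large}
|\cF|\ge\binom nk-\binom{n-t}k+g .
\end{equation}
We must show that $\cF$ is one of the families in Theorem~\ref{t:main}. Take
$S=\{c_1,\dots,c_t\}$ from Theorem~\ref{t:pairs}, and define
\begin{align*}
W&=\{w\notin S:\ cw\text{ is extendable in $\cF$ for all }c\in S\},\qquad
Z=[n]\setminus(S\cup W),\\
\cG&=\{F\in\cF:\ F\cap S=\emptyset,\ |F\cap W|\ge2\}.
\end{align*}
Then $|Z|=O(1)$. Any two vertices $x,y\in W$ are joined by a path
\[
x\,c_1\,w_1\,c_2\cdots w_{t-1}\,c_t\,y
\]
of $2t$ extendable pairs, where the $w_i\in W$ can be chosen outside any two given edges.

If $\ell$ is odd, an edge $F\in\cG$ would close such a path, with $x,y\in F\cap W$, into a
linear $\ell$-cycle. So $\cG=\emptyset$ by Proposition~\ref{p:expand}. If $\ell$ is even,
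two edges $F,F'\in\cG$ with $F\cap F'=\{u\}$ would do the same, with $x\in(F\cap W)-u$ and
$y\in(F'\cap W)-u$. So Theorem~\ref{t:frankl} applies to $\cG$ on $[n]\setminus S$. In both
cases $|\cG|\le g$.

Suppose that $z\in Z$. Then $cz$ is not extendable for some $c\in S$, so
$\deg_\cF(cz)\le sn^{k-3}$ by \eqref{e:cover}, whereas $cz$ has degree $\binom{n-2}{k-2}$ in
$\cF_S$. An edge of $\cF$ outside $\cF_S\cup\cG$ has at least $k-1$ vertices in $Z$, so there
are $O(n)$ such edges. Thus
\[
|\cF|\le|\cF_S|-\binom{n-2}{k-2}+sn^{k-3}+g+O(n)<|\cF_S|+g,
\]
contrary to \eqref{e:large}. Hence $Z=\emptyset$ and $\cF\subseteq\cF_S\cup\cG$. Now
\eqref{e:large} forces $\cF=\cF_S\cup\cG$ and $|\cG|=g$. For even $\ell$, the equality case
of Theorem~\ref{t:frankl} shows that $\cG$ consists of all $k$-subsets of $[n]\setminus S$
containing a fixed pair. \qed

\section{Families without singleton intersections}\label{s:frankl}

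For completeness we prove Theorem~\ref{t:frankl} for $k\ge5$, using only
Section~\ref{s:def}. A reader content to quote it, as in~\cite{FJ}, may skip this section.

\begin{proof}[Proof of Theorem~\ref{t:frankl}]
Assume $|\cG|\ge\binom{n-2}{k-2}$. It suffices to find a pair contained in all edges. By
Proposition~\ref{p:expand}, no two sets extendable in $\cG$, equal or not, share exactly one
vertex. In particular no singleton is extendable.

Call the extendable pairs and triples \emph{small}, and let $U$ be their union. Three
applications of \eqref{e:cover} show that a vertex outside $U$ has degree at most
$s^3n^{k-4}$. So all but $O(n^{k-3})$ edges lie inside $U$.

Among the inclusion-minimal small sets choose a maximal pairwise disjoint collection
$T_1,\dots,T_p$. Every small set meets some $T_i$. We may therefore partition $U$ into
classes $V_i\supseteq T_i$ so that each $v\in V_i$ lies in a small set $D$ meeting $T_i$. If
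an edge $F$ contains $v$, then $F$ and $T_i$ each contain at least two vertices of $D$, and so they
intersect. Consequently
\begin{equation}\label{e:two}
\text{every edge meeting $V_i$ contains at least two vertices of $T_i$.}
\end{equation}

By \eqref{e:two}, a nonempty set of the form $F\cap V_i$ with $F\in\cG$ has size $j\ge2$,
and the number of such sets of size $j$ is at most
$\sum_i3|V_i|^{j-2}\le3n^{\max(1,j-2)}$. If $k=j_1+\dots+j_q$ with $q\ge2$ and all
$j_a\ge2$, then
\[
\sum_a\max(1,j_a-2)=k-q-|\{a:j_a\ge3\}|\le k-3,
\]
because $k\ge5$. So only $O(n^{k-3})$ edges inside $U$ meet more than one class. If
$|T_i|=3$, then no pair in $T_i$ is extendable, so by \eqref{e:cover} and \eqref{e:two} at
most $3s|V_i|^{k-3}$ edges lie inside $V_i$. These also total $O(n^{k-3})$.

Every remaining edge lies in a class $V_i$ with $|T_i|=2$ and contains $T_i$. If $V_1$ is
the largest such class, then
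\[
\binom{n-2}{k-2}-O(n^{k-3})\le\sum_{|T_i|=2}\frac{|V_i|^{k-2}}{(k-2)!}
\le\frac{|V_1|\,n^{k-3}}{(k-2)!},
\]
whence $|V_1|\ge n-O(1)$. By \eqref{e:two}, an edge not containing $T_1$ avoids $V_1$, so
there are only $O(1)$ such edges. If there were one, it would exclude from $\cG$ the
$k\binom{n-k-2}{k-3}$ sets that contain $T_1$ and meet it in exactly one vertex. This would
give $|\cG|<\binom{n-2}{k-2}$. So every edge contains $T_1$.
\end{proof}

\section{Concluding remarks}

The proof covers the whole range of the main theorem of~\cite{FJ}, but not the cases $k=3,4$
added in~\cite{KMV}. In fact Theorem~\ref{t:split} needs $k\ge5$. Take disjoint sets $X,Y$
and pairs $P_1,\dots,P_m$, with $|X|=|Y|=m=\lfloor n/4\rfloor$, and consider the $m^3$ edges
$P_i+x+y$ with $x\in X$ and $y\in Y$. The shared vertices of a linear cycle alternate between
$X$ and $Y$, so this $4$-graph has no odd linear cycle. Yet no link contains a nonempty full
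$3$-graph, so the second peeling deletes everything.

\end{document}
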